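\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Moment Bounds for the\\
Smoluchowski Equation with Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hammond and Rezakhanlou showed that, in every dimension and for suitable
initial data, all moments $X_a=\sum_n n^af_n$ of a weak solution of
Smoluchowski's coagulation-diffusion equation lie in $L^1\cap L^\infty$ on
bounded time intervals. Their hypotheses are that the diffusion rate $d(n)$
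is non-increasing and decays at most polynomially, and that the coagulation
rate is $o\big((n+m)(d(n)+d(m))\big)$. We give a short, self-contained
proof. The $L^1$ bound comes from one test function, built from a time
integral of the heat kernel. The $L^\infty$ bound comes from restarting
Duhamel's formula a short, mass-dependent time earlier, and it needs fewer
moments than the original argument. Proofs of uniqueness and mass
conservation are included.
\end{abstract}

\section{Introduction}

Smoluchowski's equation with diffusion governs the densities
$f_n:\R^d\times[0,\infty)\to[0,\infty)$ of Brownian particles of mass
$n\in\N=\{1,2,\dots\}$ that merge in pairs. It reads
\begin{equation}\label{pde}
\partial_tf_n=d(n)\Delta f_n+Q_n,\qquad Q_n=Q_n^+-Q_n^-,
\end{equation}
where
\[
Q_n^+=\sum_{m=1}^{n-1}\alpha(m,n-m)f_mf_{n-m},\qquad
Q_n^-=2f_n\sum_{m=1}^\infty\alpha(n,m)f_m .
\]
The parameters are the diffusion rates $d(n)\ge0$ and the coagulation rates
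$\alpha(n,m)=\alpha(m,n)\ge0$. Write
$p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ for the heat kernel, with
$p_0=\delta_0$. Convolutions are in $x$, and $L^p_T$ stands for
$L^p(\R^d\times[0,T])$. Following \cite{HR}, we call $f$ a \emph{weak
solution} with initial data $f_n^0\in L^1(\R^d)$ if, for all $n$ and $T$,
we have $Q_n^\pm\in L^1_T$ and
\begin{equation}\label{duhamel}
f_n(t)=p_{d(n)t}*f_n^0+\int_0^tp_{d(n)(t-r)}*Q_n(r)\,dr .
\end{equation}
In particular $f_n\in C([0,T];L^1(\R^d))$. A solution \emph{conserves mass}
if $I(t)=\sum_nn\int f_n(x,t)\,dx$ is constant.

Ball and Carr \cite{BC} studied uniqueness and mass conservation in the
spatially homogeneous case, and Lauren\c cot and Mischler \cite{LM}
developed an $L^1$ existence theory with diffusion. Hammond and Rezakhanlou
\cite{HR} obtained uniqueness and mass conservation for \eqref{pde} from
bounds on moments; see also the survey \cite{H}. Rezakhanlou extended these
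bounds to continuous masses and to fragmentation \cite{R1}. By another
method he later proved pointwise bounds for diffusion rates that need not be
monotone \cite{R2}. Norris \cite{N} treated measure-valued solutions. A
separate line of work uses duality estimates on bounded domains
\cite{CDF,BDF}, and Bouton \cite{B} has recently reached the critical rate
$\alpha(n,m)\le C(n+m)$ in this way when $d\le2$. These last three papers
take the diffusion rates to be bounded away from zero.

Our aim is to prove the theorems of \cite{HR} more simply. We keep their
numbering, and all references to \cite{HR} are to the arXiv version. The
following conditions on the parameters will be used.

\begin{assumption}\label{A1}
There is a $D>0$ with $d(n)\le D$ for all $n$. For each $\delta>0$ there is
a $k_0(\delta)\in\N$ such that
\[
\alpha(n,m)\le\delta(n+m)(d(n)+d(m))\quad\text{whenever }n+m>k_0(\delta).
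\]
\end{assumption}

\begin{assumption}\label{A2}
The sequence $d(\cdot)$ is non-increasing, $d(n)\ge r_1n^{-b_1}$, and
$\alpha(n,m)\le C_0(n+m)$, for some $r_1,C_0>0$ and $b_1\ge0$.
\end{assumption}

\begin{assumption}\label{A3}
Assumption \ref{A2} holds with $b_1=0$.
\end{assumption}

The quantities to be estimated are $X_a=\sum_nn^af_n$ and
\begin{align*}
Y_a&=\sum_{n,m}nm(n^a+m^a)(d(n)+d(m))f_nf_m,\\
\hat Y_a&=\sum_{n,m}(n^am+m^an)\alpha(n,m)f_nf_m .
\end{align*}
Let $\phi_0(x)$ equal $|x|^{2-d}$ if $d\ge3$,
$\frac1{2\pi}\log^+(1/|x|)$ if $d=2$, and $0$ if $d=1$. In each statement
below, $f$ is an arbitrary weak solution and $d\ge1$.

\begin{theorem}[Bounds in $L^1$]\label{T1}
Let Assumption \ref{A1} hold, and let $a\ge2$ and $A,T>0$. If
\begin{equation}\label{data}
\|X_a(\cdot,0)\|_{L^1}\le A,\qquad
\|\phi_0*X_1(\cdot,0)\|_{L^\infty}\le A,
\end{equation}
then
\[
\sup_{t\le T}\|X_a(\cdot,t)\|_{L^1}
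+\|Y_{a-1}\|_{L^1_T}+\|\hat Y_{a-1}\|_{L^1_T}\le C .
\]
The constant depends only on $a$, $A$, $T$, the dimension and the
parameters. For $d\ge3$ it does not depend on $T$.
\end{theorem}

\begin{theorem}[Bounds in $L^\infty$]\label{T2}
Let Assumption \ref{A2} hold, and put
\[
\beta=\frac{b_1d}2,\qquad q=1+\frac d2,\qquad
\gamma(a)=a-\beta-q(1+\beta).
\]
Suppose that $0\le e<\gamma(a)$, that $X_1(\cdot,0)$ is bounded, and that
\begin{equation}\label{data2}
\sum_nn^e\|f_n^0\|_{L^\infty}<\infty,\qquad X_a\in L^1_T .
\end{equation}
Then $\sum_nn^e\|f_n\|_{L^\infty_T}<\infty$. The boundedness of
$X_1(\cdot,0)$ follows from \eqref{data2} if $e\ge1$, and it is not needed
if $e<\gamma(a)-q$.
\end{theorem}

\begin{theorem}[Mass conservation]\label{T3}
If $\hat Y_1\in L^1_T$, then $f$ conserves mass on $[0,T]$. This is the case
for every $T$ if Assumption \ref{A3} holds, $X_1(\cdot,0)\in L^\infty$ and
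$X_2(\cdot,0)\in L^1$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{T4}
Suppose that $\alpha(n,m)\le c_0nm$, as is implied by each of Assumptions
\ref{A1}--\ref{A3}. For initial data of finite mass, at most one weak
solution on $[0,T]$ has $X_2\in L^\infty_T$.
\end{theorem}

Together these give the main result of \cite{HR}.

\begin{corollary}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Suppose that
$X_a(\cdot,0)\in L^1$ and $\sum_nn^a\|f_n^0\|_{L^\infty}<\infty$ for all
$a\in\N$. Then $X_a\in L^1_T\cap L^\infty_T$ for all $a\in\N$ and $T>0$.
Moreover, $f$ conserves mass and is the only weak solution with its initial
data.
\end{corollary}

Indeed, \eqref{data} holds for some $A$, because $\phi_0\in L^1+L^\infty$
and $X_1(\cdot,0)\in L^1\cap L^\infty$. So Theorem \ref{T1} puts every
moment in $L^1_T$. Since $\gamma(a)\to\infty$, Theorem \ref{T2} then puts
every moment in $L^\infty_T$, and Theorems \ref{T3} and \ref{T4} apply.

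\begin{remark}
The hypothesis \eqref{data} is weaker than that of \cite{HR}, which bounds
$\phi_0*X_a(\cdot,0)$ and a further double integral. Assumption \ref{A2}
omits their condition $d(n)\le r_2n^{-b_2}$, $0\le b_2\le b_1$. Their proof
of Theorem \ref{T2}, which also uses the boundedness of $X_1(\cdot,0)$,
covers the range
\[
e\le\gamma_0:=q^{-1}(a-1+b_2d/2)-b_1-\beta-\max\{1,\beta\}.
\]
Our range contains every such $e\ge0$, because $qb_1=b_1+\beta$ gives
\[
\gamma(a)-q\gamma_0=b_1+q(\beta-1)^++1-b_2d/2\ge b_1+(1-\beta)^+>0 .
\]
\end{remark}

The simplification has two parts. For Theorem \ref{T1}, the argument of
\cite{HR} pairs a high moment with a stationary potential of the mass
density. In the plane the kernel of that potential is built by repeated
convolution with the measure on a circle, followed by an analysis of the
resulting singularities. For $d\le2$ it leaves error terms that must be fed
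back into the estimate. We keep the idea of the pairing, but use one explicit
time-dependent kernel. It works in all dimensions, is already smooth, and
leaves only an error of the favourable sign. We also make the moment weight
linear on small masses, so that their collisions drop out. A single
inequality then bounds both $X_a$ and $Y_{a-1}$.

For Theorem \ref{T2}, \cite{HR} interpolates moments in $L^p$, estimates
$Q_n^+$ in $L^p$, and applies Young's inequality in space-time, with two
cases according to the size of $b_1$. We replace these steps by the
elementary Lemma \ref{restart}, a form of the usual $L^1$--$L^\infty$
smoothing estimate, applied on a time scale that depends on the mass.

The remaining ingredients are not new, and are proved here for
completeness. Lemma \ref{crude} is essentially \cite[Lemma 4.1]{HR}, and
its short proof by subadditivity is taken from Norris
\cite[Proposition 2.1]{N}. Sections \ref{S5} and \ref{S6} follow
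\cite{BC,HR}.

\section{The tracer particle picture}

This section is motivation only, and no proof depends on it. As explained in
\cite{HR,H}, one may view $nf_n$ as the density of a tracer particle. While
the tracer has mass $n$, it diffuses at rate $d(n)$ and jumps to mass $n+m$
at rate $2\alpha(n,m)f_m$. For large $n$, Assumption \ref{A1} says that the
absorption of lighter particles raises $\log n$ at a rate that is at most a
small multiple of
\[
V_n=\sum_mm(d(n)+d(m))f_m .
\]
Suppose that a function $0\le U\le K$ satisfies
$(\partial_t+d(n)\Delta)U\le-V_n$ for every $n$. Then the integral of $V$
along the path of the tracer has mean at most $K$, from any starting point.
Khas'minskii's lemma \cite{K} turns such a bound into an exponential moment,
which here means a moment of the mass. Lemma \ref{pot} supplies $U$, and
testing the equation against $K+U$ plays the role of Khas'minskii's lemma.

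As for the bound in $L^\infty$, a particle of mass $n$ either was formed in
the last $h$ units of time or has been diffusing with that mass throughout
them. The first kind contributes little if $h$ is a large negative power of
$n$. For the second kind, the heat flow converts an $L^1$ bound into an
$L^\infty$ bound at the cost of a power of $n$.

\section{Bounds in $L^1$ under Assumption 1.1}

We begin with two standard facts. First, for finitely supported
$\phi:\N\to\R$,
\begin{equation}\label{id}
\sum_n\phi(n)Q_n
=\sum_{n,m}\big[\phi(n+m)-\phi(n)-\phi(m)\big]\alpha(n,m)f_nf_m ,
\end{equation}
and the series converges absolutely in $L^1_T$. If $\phi(n)/n$ is
non-increasing, then $\phi$ is subadditive. Thus
\begin{equation}\label{sub}
\sum_n\phi(n)Q_n\le0\quad\text{if $\phi(n)/n$ is non-increasing.}
\end{equation}
This applies in particular to $\phi(n)=n\one(n\le\ell)$.

Second, by \eqref{duhamel}, for $\chi\in C^2_b(\R^d)$ the function
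$t\mapsto\int f_n\chi\,dx$ is absolutely continuous, with derivative
$\int(d(n)f_n\Delta\chi+Q_n\chi)\,dx$. The product rule then gives
\begin{equation}\label{weak}
\Big[\int f_n\psi\,dx\Big]_0^t
=\int_0^t\!\!\int\big(f_n(\partial_r+d(n)\Delta)\psi+Q_n\psi\big)\,dx\,dr
\end{equation}
whenever $\psi\in C([0,T];C_b^2)$ has a time derivative in $L^1(0,T;C_b)$.

Fix $\ell\in\N$ and $0<\eps\le1$. For $0\le t\le T$, put
$R(t)=\eps+2D(T-t)$ and
\[
G(t)=\int_\eps^{R(t)}p_s\,ds,\qquad
U(t)=\sum_{m\le\ell}m\,G(t)*f_m(t).
\]
The kernel $G$ is smooth in $t$ and a Schwartz function of $x$. Hence $U$ is
an admissible test function in \eqref{weak}.

\begin{lemma}\label{pot}
Under the hypotheses of Theorem \ref{T1}, for $0\le\nu\le D$,
\begin{equation}\label{super}
(\partial_t+\nu\Delta)U\le-\sum_{m\le\ell}m(\nu+d(m))\,p_\eps*f_m .
\end{equation}
Moreover $0\le U\le K$, where $K>0$ depends only on $A$, $D$, $T$ and the
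dimension, and does not depend on $T$ if $d\ge3$.
\end{lemma}

\begin{proof}
We have $\Delta G=p_R-p_\eps$ and $\partial_tG=-2Dp_R$. So, for
$0\le\mu\le2D$,
\[
(\partial_t+\mu\Delta)G=(\mu-2D)p_R-\mu p_\eps\le-\mu p_\eps .
\]
By \eqref{pde},
\[
(\partial_t+\nu\Delta)U
=\sum_{m\le\ell}m\big[(\partial_t+(\nu+d(m))\Delta)G\big]*f_m
+G*\sum_{m\le\ell}mQ_m .
\]
The last term is non-positive by \eqref{sub}, and \eqref{super} follows.

Taking $\nu=0$ shows that $U(t)\le U(0)\le\Gamma*X_1(\cdot,0)$, where
$\Gamma=\int_0^{1+2DT}p_s\,ds$. If $d\ge3$, then
$\Gamma\le\int_0^\infty p_s\,ds=c_d\phi_0$. If $d\le2$, then
$\Gamma\le c(D,T)+\phi_0$. This is immediate for $d=1$. For $d=2$, split the
integral at $s=\min\{|x|^2,1\}$. Below this point use that
$\int_0^{|x|^2}p_s(x)\,ds$ is a finite constant, by scaling, and above it
use $p_s\le1/(4\pi s)$. Now \eqref{data} bounds $\Gamma*X_1(\cdot,0)$.
\end{proof}

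\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1.} Let $\delta=2^{-a-4}/K$ and $k=k_0(\delta)$. Define the
weight
\[
w(n)=\max\{n^a,k^{a-1}n\},\qquad\text{so that}\quad
n^a\le w(n)\le k^{a-1}n^a ,
\]
and set $W=\sum_{n\le\ell}w(n)f_n$ and
\begin{align*}
P&=\sum_{n+m\le\ell}\big[w(n+m)-w(n)-w(m)\big]\alpha(n,m)f_nf_m,\\
E&=\sum_{n,m\le\ell}w(n)\,m\,(d(n)+d(m))f_nf_m .
\end{align*}
By \eqref{id}, $\sum_{n\le\ell}w(n)Q_n\le P$. Since $w(n)/n$ is
non-decreasing, $0\le P\le w(\ell)\sum_{n\le\ell}Q_n^+$, so that
$P\in L^1_T$.

The bracket in $P$ vanishes if $n+m\le k$, because $w$ is linear up to $k$.
Suppose that $n+m>k$ and $m\le n$. As $w(n)/n^a$ is non-increasing, the
bracket is at most
\[
w(n)\big[(1+m/n)^a-1\big]\le2^aw(n)\,m/n ,
\]
while $\alpha(n,m)\le2\delta n(d(n)+d(m))$. By symmetry in $n$ and $m$,
\begin{equation}\label{PE}
P\le2^{a+2}\delta E=\frac E{4K}.
\end{equation}

\textbf{Step 2.} Apply \eqref{weak} with $\psi=w(n)(K+U)$ and sum over
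$n\le\ell$. Use \eqref{super} with $\nu=d(n)$, together with
$K\le K+U\le2K$. The result is
\[
K\int W(t)\,dx+\int_0^t\!\!\int E_\eps\,dx\,dr
\le2K\int W(0)\,dx+2K\int_0^t\!\!\int P\,dx\,dr ,
\]
where $E_\eps$ is $E$ with $f_nf_m$ replaced by $f_n\,(p_\eps*f_m)$. The
right-hand side is finite and does not depend on $\eps$. As $\eps\to0$, we
have $p_\eps*f_m\to f_m$ in $L^1_T$, and hence almost everywhere along a
sequence. By Fatou's lemma we may replace $E_\eps$ by $E$. In particular
$E$ is integrable, so \eqref{PE} lets us absorb the last term:
\[
K\int W(t)\,dx+\frac12\int_0^t\!\!\int E\,dx\,dr\le2Kk^{a-1}A .
\]
Now let $\ell\to\infty$. Since
$Y_{a-1}=2\sum_{n,m}n^am(d(n)+d(m))f_nf_m$, we obtain
\[
\sup_{t\le T}\|X_a(\cdot,t)\|_{L^1}\le2k^{a-1}A,\qquad
\|Y_{a-1}\|_{L^1_T}\le8Kk^{a-1}A .
\]

\textbf{Step 3.} For $a\ge2$ we have
$(n+m)(n^{a-2}+m^{a-2})\le2(n^{a-1}+m^{a-1})$. Separating the terms with
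$n+m>k$ from the others gives
\[
\hat Y_{a-1}\le2\delta Y_{a-1}+2k^a\sum_{n\le k}Q_n^+ .
\]
Taking $\phi(n)=\one(n\le k)$ in \eqref{id} shows that
$\sum_{n\le k}Q_n\le-\sum_{n\le k}Q_n^+$. By \eqref{weak} with $\psi=1$, it
follows that $\|\sum_{n\le k}Q_n^+\|_{L^1_T}\le A$. This bounds
$\hat Y_{a-1}$. All the constants depend on $T$ only through $K$.
\end{proof}

\section{Bounds in $L^\infty$ under Assumption 1.2}

Throughout this section, Assumption \ref{A2} is in force and
\[
M_n=\|f_n\|_{L^\infty_T},\qquad M_n^0=\|f_n^0\|_{L^\infty},\qquad
L_n=\|f_n\|_{L^1_T}.
\]
The first lemma shows that $M_n$ grows at most polynomially.

\begin{lemma}\label{crude}
For $\theta\in\{0,1\}$, we have almost everywhere
\[
\sum_nn^\theta d(n)^{d/2}f_n\le d(1)^{d/2}\|X_\theta(\cdot,0)\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
For each $y\in\R^d$ and $\tau>0$, the quantity
\[
\kappa_n(y,\tau)=d(n)^{d/2}p_{d(n)\tau}(y)
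=(4\pi\tau)^{-d/2}\exp\Big(-\frac{|y|^2}{4d(n)\tau}\Big)
\]
is non-increasing in $n$. Multiply \eqref{duhamel} by $n^\theta d(n)^{d/2}$
and sum over $n\le\ell$. The terms containing $Q_n$ add up to
\[
\int_0^t\!\!\int\sum_{n\le\ell}n^\theta\kappa_n(x-y,t-r)Q_n(y,r)\,dy\,dr ,
\]
whose integrand is non-positive by \eqref{sub}. The remaining terms add up
to at most $\kappa_1(\cdot,t)*X_\theta(\cdot,0)$. As
$\int\kappa_1\,dy=d(1)^{d/2}$, the claim follows on letting $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{restart}
For all $n\in\N$ and $h>0$,
\[
M_n\le M_n^0+2h\|Q_n^+\|_{L^\infty_T}+(4\pi d(n)h)^{-d/2}\,\frac{L_n}h .
\]
\end{lemma}

\begin{proof}
For $0\le\tau\le t\le T$, restart \eqref{duhamel} at time $t-\tau$ and
discard $Q_n^-$. This gives
\[
f_n(t)\le p_{d(n)\tau}*f_n(t-\tau)+\tau\|Q_n^+\|_{L^\infty_T}.
\]
If $t\le2h$, take $\tau=t$. Otherwise choose $\tau\in[h,2h]$ with
$\|f_n(t-\tau)\|_{L^1}\le L_n/h$, and use
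$p_{d(n)\tau}\le(4\pi d(n)h)^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\theta=1$ if $X_1(\cdot,0)$ is bounded and $e<\gamma(a)$. In the
remaining case, where $e<\gamma(a)-q$, take $\theta=0$. In both cases
$X_\theta(\cdot,0)$ is bounded and
\begin{equation}\label{exp}
e+\beta+q(2-\theta+\beta)<a .
\end{equation}
Below, $C$ denotes constants that do not depend on $n$, $\ell$ or $T$.
Lemma \ref{crude} gives $M_n\le Cn^{\beta-\theta}$, and so
\begin{equation}\label{Lam}
\Lambda_n:=1+\sum_{m\le n}M_m\le Cn^{1-\theta+\beta}\log(2n).
\end{equation}
Also $\|Q_n^+\|_{L^\infty_T}\le2C_0n\sum_{m\le n/2}M_mM_{n-m}$. Lemma
\ref{restart} with $h=(2^{e+3}C_0n\Lambda_n)^{-1}$ therefore yields
\begin{equation}\label{rec}
M_n\le M_n^0+\frac{2^{-e-1}}{\Lambda_n}\sum_{m\le n/2}M_mM_{n-m}
+Cn^\beta(n\Lambda_n)^qL_n .
\end{equation}

Multiply by $n^e$ and sum over $n\le\ell$. In the middle term put $j=n-m$,
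so that $m\le j$, $n\le2j$ and $\Lambda_n\ge\Lambda_j$. That term
contributes at most
\[
\frac12\sum_{j\le\ell}j^eM_j\sum_{m\le j}\frac{M_m}{\Lambda_j}
\le\frac12\sum_{j\le\ell}j^eM_j .
\]
This is finite and can be absorbed on the left. By \eqref{exp} and
\eqref{Lam}, $n^{e+\beta}(n\Lambda_n)^q\le Cn^a$. Letting $\ell\to\infty$,
we conclude that
\[
\sum_nn^eM_n\le2\sum_nn^eM_n^0+C\|X_a\|_{L^1_T}<\infty . \qedhere
\]
\end{proof}

\begin{remark}
For $d\ge3$, the moments in Corollary \ref{main} are bounded on all of
$\R^d\times[0,\infty)$. To see this, note that Lemma \ref{restart} remains
true with $\sup_t\|f_n(t)\|_{L^1}$ in place of $L_n/h$. By Theorem \ref{T1}
this supremum is $O(n^{-a})$ for every $a$, uniformly in $T$. The last term
of \eqref{rec} becomes $Cn^{\beta-a}(n\Lambda_n)^{d/2}$, and for large $a$
the same summation gives a bound that does not depend on $T$.
\end{remark}

\section{Uniqueness of weak solutions}\label{S5}

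We use the standard $L^1$ estimate for the heat equation. If $u$ is the
Duhamel solution of $u_t=\nu\Delta u+F$, with $\nu\ge0$, $u(0)\in L^1$ and
$F\in L^1_T$, then
\begin{equation}\label{kato}
\|u(t)\|_{L^1}\le\|u(0)\|_{L^1}+\int_0^t\!\!\int\sgn(u)F\,dx\,dr .
\end{equation}
To prove it, mollify in $x$, differentiate
$\int(\sqrt{u^2+\eta^2}-\eta)\,dx$, and discard the diffusion term by
convexity. Then remove the mollifier and let $\eta\to0$.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $f$ and $g$ be solutions with the same initial data whose second moments
are bounded by $B$. Put $u_n=f_n-g_n$ and
$N(t)=\sum_nn\|u_n(t)\|_{L^1}$. By \eqref{sub} and \eqref{weak}, the mass of
each solution is at most $I(0)$, so $N\le2I(0)<\infty$.

Let $\phi(n)=n\one(n\le\ell)$ and $\sigma_n=\phi(n)\sgn(u_n)$. By \eqref{id}
and symmetry,
\[
\sum_n\sigma_n\big(Q_n(f)-Q_n(g)\big)
=\sum_{n,m}\alpha(n,m)(\sigma_{n+m}-\sigma_n-\sigma_m)\,u_n(f_m+g_m).
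\]
Here
\[
(\sigma_{n+m}-\sigma_n-\sigma_m)u_n
\le\big(\phi(n+m)-\phi(n)+\phi(m)\big)|u_n|\le2m|u_n| ,
\]
so the sum is at most $4c_0B\sum_nn|u_n|$. Apply \eqref{kato} to each $u_n$,
sum with the weights $\phi(n)$, and let $\ell\to\infty$. We get
$N(t)\le4c_0B\int_0^tN(r)\,dr$, and Gronwall's inequality gives $N=0$.
\end{proof}

\section{Conservation of mass}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{id} and \eqref{weak},
\[
\Big[\sum_{n\le\ell}n\int f_n\,dx\Big]_0^t
=-2\int_0^t\!\!\int\sum_{n,m}\one(n\le\ell<n+m)\,
n\,\alpha(n,m)f_nf_m\,dx\,dr .
\]
Each indicator tends to $0$ as $\ell\to\infty$, and
$2\sum_{n,m}n\alpha(n,m)f_nf_m\le\hat Y_1$. If $\hat Y_1\in L^1_T$,
dominated convergence gives $I(t)=I(0)$ for $t\le T$.

Under the second set of hypotheses, $\inf_nd(n)>0$, so Lemma \ref{crude}
gives $X_1\le B$ for some constant $B$. By \eqref{id},
\[
\sum_{n\le\ell}n^2Q_n\le2C_0\sum_{n,m\le\ell}nm(n+m)f_nf_m
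\le4C_0B\sum_{n\le\ell}n^2f_n .
\]
Gronwall's inequality now gives
$\|X_2(\cdot,t)\|_{L^1}\le e^{4C_0Bt}\|X_2(\cdot,0)\|_{L^1}$. Since
$\hat Y_1\le4C_0BX_2$, we have $\hat Y_1\in L^1_T$ for every $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.~M. Ball and J.~Carr, The discrete coagulation-fragmentation
equations: existence, uniqueness, and density conservation,
\emph{J. Stat. Phys.} 61 (1990), 203--234.

\bibitem{B} H.~Bouton, Absence of gelation and regularity for
coagulation-fragmentation-diffusion equations with critical coagulation rate
in low dimension, arXiv:2609.22399 (2026).

\bibitem{BDF} M.~Breden, L.~Desvillettes and K.~Fellner, Smoothness of
moments of the solutions of discrete coagulation equations with diffusion,
\emph{Monatsh. Math.} 183 (2017); arXiv:1511.05733.

\bibitem{CDF} J.~A. Ca\~nizo, L.~Desvillettes and K.~Fellner, Regularity and
mass conservation for discrete coagulation-fragmentation equations with
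diffusion, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010);
arXiv:0906.5379.

\bibitem{H} A.~Hammond, Coagulation and diffusion: a probabilistic
perspective on the Smoluchowski PDE, \emph{Probab. Surv.} 14 (2017);
arXiv:1401.0829.

\bibitem{HR} A.~Hammond and F.~Rezakhanlou, Moment bounds for the
Smoluchowski equation and their consequences, \emph{Comm. Math. Phys.} 276
(2007), 645--670; arXiv:math/0610090.

\bibitem{K} R.~Z. Khas'minskii, On positive solutions of the equation
$\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{LM} Ph.~Lauren\c cot and S.~Mischler, Global existence for the
discrete diffusive coagulation-fragmentation equations in $L^1$,
\emph{Rev. Mat. Iberoamericana} 18 (2002), 731--745.

\bibitem{N} J.~Norris, Measure solutions for the Smoluchowski
coagulation-diffusion equation, arXiv:1408.5228 (2014).

\bibitem{R1} F.~Rezakhanlou, Moment bounds for the solutions of the
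Smoluchowski equation with coagulation and fragmentation,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 140 (2010), 1041--1059.

\bibitem{R2} F.~Rezakhanlou, Pointwise bounds for the solutions of the
Smoluchowski equation with diffusion, \emph{Arch. Ration. Mech. Anal.} 212
(2014), 1011--1035.

\end{thebibliography}

\end{document}
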